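\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
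\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Secondary residues and rigidity of Nambu-Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local theorems of Darboux, for surfaces, and of Moser, in
every dimension $n\geq 2$, fail for algebraic functions even when the form
is exact. More strongly, every complex function field of transcendence
degree $n\geq 2$ has an exact Nambu-Poisson bracket for which it is the
smallest Nambu-Poisson subfield with nonzero bracket of its own algebraic
closure. The tool is a secondary residue attached to a Poisson valuation.
\end{abstract}

\maketitle

\section*{Introduction}

Brackets with $n$ arguments entered mechanics through the work of Nambu
\cite{Nam}. Huang, Tang, Wang and Zhang introduced valuations on Poisson
fields \cite{HTWZ1} and on Nambu-Poisson fields \cite{HTWZ2}, and used them
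to solve automorphism, isomorphism, embedding and Dixmier problems for
several families. Goodearl and Zhang continued this work for fields in two
variables \cite{GZ}. This paper concerns the most basic case of the
embedding problem: when does a given field contain the Weyl field?

The base field is $\kk=\mathbb{C}$ unless otherwise stated. By a
\emph{Nambu-Poisson field} we mean a finitely generated field $K$ of
transcendence degree $n$ with a nonzero $n$-Lie Poisson bracket. For $n=2$
this is a Poisson field. The bracket is equivalent to a nonzero
\emph{volume form} $\omega\in\Omega^n_K$, by the rule
$$df_1\wedge\cdots\wedge df_n=\{f_1,\dots,f_n\}\,\omega ,$$
and it extends uniquely to the algebraic closure $\overline K$. We call $K$
\emph{exact} if $\omega=d\theta$ for some $\theta\in\Omega^{n-1}_K$. The
Weyl field $N_{Weyl}$ is $\kk(y_1,\dots,y_n)$ with $\{y_1,\dots,y_n\}=1$.

An embedding $N_{Weyl}\to\overline K$ is a solution of
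$\omega=dy_1\wedge\cdots\wedge dy_n$ in algebraic functions. Local analytic
solutions always exist. This is Darboux's theorem for $n=2$ and the local
form of Moser's theorem in general \cite{Mo,DM}. An algebraic solution can
exist only if $K$ is exact, as one sees by taking a trace. This is a real
restriction: Beilinson observed that a nonzero logarithmic form is never
exact in the \'etale topology \cite[\S5.3]{BG}. One is left with the
following question, whose answer is trivially yes for $n=1$.

\begin{question}\label{que0.1}
If $K$ is exact, does $\overline K$ contain $N_{Weyl}$?
\end{question}

We show that the answer is no for every $n\geq 2$. The failure is as strong
as it could be, in the following sense.

\begin{definition}\label{def0.2}
A Nambu-Poisson field $K$ is \emph{rigid} if every Nambu-Poisson
automorphism of $\overline K$ fixes $K$ pointwise, that is,
$\Aut_{Poi}(\overline K)=\Gal(\overline K/K)$.
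\end{definition}

The first main result gives explicit examples.

\begin{theorem}[Theorem \ref{thm3.4}]\label{thm0.3}
Let $g\geq 2$, and let
$$h(x)=x^{2g+1}+\beta x^{2g-1}+(\text{terms of lower degree})$$
be a squarefree polynomial with $\beta\neq0$ and $h(0)\neq0$. Put
$P=y^2-h(x)$. Then the Poisson field
$$K_h:=\kk(x,y),\qquad \{x,y\}=\frac{P}{P+2y},$$
is exact and rigid.
\end{theorem}

The second shows that the same thing happens on every function field.

\begin{theorem}[Theorem \ref{thm4.2}]\label{thm0.4}
Every finitely generated field $K$ of transcendence degree $n\geq2$ over
$\kk$ has a Nambu-Poisson bracket that is exact and rigid. If $n\geq3$, then
every class in $\Omega^n_K/d\Omega^{n-1}_K$ contains the volume form of a
rigid bracket.
\end{theorem}

For a rigid field and all of its finite extensions, the four problems
mentioned at the start become questions of Galois theory.

\begin{theorem}[Theorem \ref{thm5.1}]\label{thm0.5}
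Let $K$ be rigid.
\begin{enumerate}
\item Every Nambu-Poisson subfield of $\overline K$ with nonzero bracket
contains $K$.
\item The Nambu-Poisson morphisms between finite extensions of $K$ are
exactly the $K$-linear embeddings. In particular, each finite extension $L$
has the Dixmier property, and $\Aut_{Poi}(L)=\Aut(L/K)$.
\item $\overline K$ does not contain $N_{Weyl}$.
\end{enumerate}
\end{theorem}

Here are two consequences for $n=2$.
\begin{enumerate}
\item Goodearl and Zhang conjectured that every nonzero Poisson structure on
$\kk(x,y)$ contains a Weyl, a $q$-skew or a Sklyanin Poisson field
\cite[Conjecture 0.11]{GZ}. This is false, even for exact structures, and it
cannot be repaired by adding countably many fields to the list (Corollary
\ref{cor5.2}).
\item There is an exact symplectic surface, defined over $\mathbb Q$, that
has no Darboux chart in the \'etale topology (Corollary \ref{cor5.3}).
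\end{enumerate}

In \cite[Section 7]{HTWZ2}, non-embedding results are turned into
differential equations without rational solutions. We obtain equations
without algebraic solutions, for which the cohomological obstruction
vanishes.

\begin{theorem}[Theorem \ref{thm6.2}]\label{thm0.6}
Let $n\geq2$ and $P=t_2^2-t_1^5-t_1^3-1$. The right-hand side of
$$\frac{\partial(y_1,\dots,y_n)}{\partial(t_1,\dots,t_n)}
=\frac{P+2t_2}{P\,t_3\cdots t_n}$$
is the divergence of a rational vector field. Yet, over any field of
characteristic zero, the equation has no solution in algebraic functions of
$t_1,\dots,t_n$.
\end{theorem}

If logarithms are allowed, then $(t_1,\,t_2+\log P,\,\log t_3,\dots,\log
t_n)$ is a solution. The absence of algebraic solutions is the typical
behavior.

\begin{theorem}[Theorem \ref{thm6.3}]\label{thm0.7}
Let $X$ be a smooth projective variety of dimension $n\geq2$, let $A$ be an
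ample divisor, and let $m\gg0$. For a very general pair of sections $\alpha$
of $\Omega^{n-1}_X(mA)$ and $s$ of $\cO_X(mA)$, the exact form $d(\alpha/s)$
is not $dy_1\wedge\cdots\wedge dy_n$ for any algebraic functions $y_i$.
\end{theorem}

The idea of the proof is as follows. Let $n=2$. A faithful $0$-valuation, in
the sense of \cite{HTWZ2}, is given by a curve $E$ along which $\omega$ has a
simple pole. If $\omega=d\theta$, then the residue of $\omega$ along $E$ is
an exact form $da$. The associated graded field is then a finite extension of
$N_{Weyl}$, so it gives no obstruction. We go one step further and look at the
constant term of $\theta$ along $E$. It depends on several choices, but its
pairing with the holomorphic $1$-forms $\varphi$ on $E$ for which $a\varphi$
is also holomorphic does not. This is the \emph{secondary residue}. If it is
nonzero, then every correspondence preserving $\omega$ gives an eigenvector of
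an averaging operator on holomorphic forms. The equality case of the
Cauchy-Schwarz inequality then forces the correspondence to be the identity,
first on $E$ and then on $K$. Higher dimensions follow by induction.

\begin{remark}\label{rem0.8}
We comment on earlier work and on the limits of the results.
\begin{enumerate}
\item For $n=1$, forms on curves fall into exact, exponential, Weierstrass
and general type; see Hrushovski-Itai \cite{HI} and Noordman-van der Put-Top
\cite{NPT}. There an exact form is always pulled back from the line. Theorem
\ref{thm0.4} says that, from dimension two on, an exact form can behave like
the ``new'' forms of general type in those papers.
\item Correspondences preserving a volume form were constructed by Voisin on
many Calabi-Yau varieties \cite{Vo}. Rational maps preserving a meromorphic
$2$-form are studied in \cite{DL}, and residues as birational invariants of
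logarithmic volume forms in \cite{CLKT}. Controlling correspondences through
traces of holomorphic forms is a classical idea; see for example \cite{LM}.
The pairing in Lemma \ref{lem2.1} is the classical residue pairing on a
curve. What is new here is the secondary residue and its use for exact forms.
\item We do not claim that secondary residues are the only obstruction in
Question \ref{que0.1}. We also do not know whether the very general forms in
Theorem \ref{thm0.7} are rigid.
\end{enumerate}
\end{remark}

Section \ref{sec1} collects facts on valuations and correspondences. The
secondary residue is defined in Section \ref{sec2}. Sections \ref{sec3} and
\ref{sec4} contain the proofs of Theorems \ref{thm0.3} and \ref{thm0.4}.
Applications are given in Section \ref{sec5}, and differential equations are
treated in Section \ref{sec6}.

\section{Preliminaries}\label{sec1}

All fields contain $\kk$ and all embeddings are $\kk$-linear. Let $K$ be
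finitely generated of transcendence degree $n$. A \emph{model} of $K$ is a
smooth projective variety with function field $K$. A form is
\emph{holomorphic} if it is regular on a model. If $p:K\to L$ is a finite
extension, then $p^*$ and $p_*$ denote the pullback and the trace of forms.
Both commute with $d$. The map $p$ preserves brackets if and only if it pulls
back the volume form of $K$ to that of $L$. We write $\dlog f=df/f$.

\subsection{Prime divisors and residues}
A \emph{prime divisor} of $K$ is a surjective valuation
$\nu:K^\times\to\mathbb Z$, trivial on $\kk$, whose residue field
$R_\nu=\cO_\nu/\fm_\nu$ has transcendence degree $n-1$. It equals $\ord_D$ for
a divisor $D$ on some model. We use the following theorem of Abhyankar.

\begin{lemma}[{\cite[Theorem VI.1.2]{Ko}}]\label{lem1.1}
Let $X$ be a model of $K$. If a prime divisor $\nu$ is not given by a divisor
on $X$, then $R_\nu$ is the function field of a ruled variety. Hence $R_\nu$
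has no nonzero holomorphic form of top degree, and it is rational if $n=2$.
\end{lemma}

Choose $s\in K^\times$ with $\nu(s)\neq0$, and choose
$z_1,\dots,z_{n-1}\in\cO_\nu$ with algebraically independent residues. Let
$\Omega^1_\nu$ be the free $\cO_\nu$-module with basis
$\dlog s,dz_1,\dots,dz_{n-1}$, and put $\Omega^i_\nu=\bigwedge^i\Omega^1_\nu$.
This is the stalk of $\Omega^i(\log D)$ at the generic point of $D$. So it is
independent of the choices, it contains $\dlog f$ for all $f\in K^\times$ when
$i=1$, and $d\Omega^i_\nu\subseteq\Omega^{i+1}_\nu$.

Let $\pi$ be a uniformizer. Any $\psi\in\Omega^i_\nu$ can be written as
$\dlog\pi\wedge\psi'+\psi''$ with $\psi',\psi''$ regular along $D$. The
\emph{residue} $\res_\nu\psi\in\Omega^{i-1}_{R_\nu}$ is the restriction of
$\psi'$ to $D$. It satisfies $\res_\nu d\psi=-d\res_\nu\psi$.

The \emph{weight} of $\nu$ with respect to a nonzero $\omega\in\Omega^n_K$ is
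$$w_\omega(\nu):=\nu\Bigl(\frac{\omega}{\dlog s\wedge dz_1\wedge\cdots\wedge
dz_{n-1}}\Bigr)=1+\ord_D\omega .$$
It is the least $w$ for which $\nu$ is a $w$-valuation in the sense of
\cite[Definition 1.6]{HTWZ2}. Weight zero means that $\omega$ has a simple
pole along $D$, and then $\res_\nu\omega$ is a volume form on $R_\nu$. A
nonzero form of top degree is holomorphic if and only if all its weights are
positive.

\begin{lemma}\label{lem1.2}
Let $p:K\to L$ be an extension of degree $N$, and let $\mu_1,\dots,\mu_r$ be
the prime divisors of $L$ over $\nu$. Write $\mu_j\circ p=e_j\nu$, and let
$p_j:R_\nu\to R_{\mu_j}$ be the induced extension, of degree $f_j$.
\begin{enumerate}
\item The pullbacks of $\dlog s,dz_1,\dots,dz_{n-1}$ form a basis of
$\Omega^1_{\mu_j}$. Moreover $w_{p^*\omega}(\mu_j)=e_jw_\omega(\nu)$, and
$\res_{\mu_j}p^*\psi=e_j\,p_j^*\res_\nu\psi$ for $\psi\in\Omega^i_\nu$.
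\item We have $\sum_je_jf_j=N$. If $b\in\bigcap_j\cO_{\mu_j}$, then
$\Tr b\in\cO_\nu$, and its residue class is
$\sum_je_j\Tr_{R_{\mu_j}/R_\nu}(\overline b)$.
\item The trace of a holomorphic form of top degree is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $p(s),p(z_i)$ are an admissible choice for $\mu_j$.

(2) The ring $\bigcap_j\cO_{\mu_j}$ is free of rank $N$ over $\cO_\nu$. Its
reduction modulo $\fm_\nu$ has a composition series in which $R_{\mu_j}$
occurs $e_j$ times.

(3) By (2), the trace maps $\bigcap_j\fm_{\mu_j}$ into $\fm_\nu$. Now use the
basis in (1).
\end{proof}

\subsection{Correspondences}

\begin{definition}\label{def1.3}
Let $K$ be a Nambu-Poisson field with volume form $\omega$.
\begin{enumerate}
\item A \emph{correspondence} of $K$ with \emph{multiplier} $c$ is a pair of
finite extensions $p,q:K\to L$ such that $q^*\omega=c\,p^*\omega$, where $c$
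is a positive rational number.
\item $K$ is \emph{strongly rigid} if $p=q$ for every correspondence.
\item A correspondence \emph{fixes} a prime divisor $\nu$ of $K$ if the
following holds. A prime divisor $\mu$ of $L$ lies over $\nu$ through $p$ if
and only if it does so through $q$. For each such $\mu$, the two maps
$R_\nu\to R_\mu$ are equal, and $\mu\circ q=c\,(\mu\circ p)$.
\end{enumerate}
\end{definition}

A strongly rigid field is rigid: given $\gamma\in\Aut_{Poi}(\overline K)$,
take $L=K\cdot\gamma(K)$, let $p$ be the inclusion, and let $q=\gamma|_K$.
Note also that exchanging $p$ and $q$ gives a correspondence with multiplier
$1/c$.

The next two lemmas pass from a divisor to the whole field. Let $X$ be a model
of $K$, with $n\geq2$, and let $D\subset X$ be a smooth irreducible divisor.
Put
$$\cL_D:=\Bigl\{\psi\in H^0(X,\Omega^n_X(D))\ \Bigm|\
\int_X\psi\wedge\overline\chi=0\text{ for all }\chi\in
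H^0(X,\Omega^n_X)\Bigr\}.$$
The integrals converge absolutely, since $1/|z|$ is locally integrable on
$\mathbb C$.

\begin{lemma}\label{lem1.4}
If a correspondence $(p,q)$ with multiplier $c$ fixes $\nu=\ord_D$, then
$q^*\psi=c\,p^*\psi$ for all $\psi\in\cL_D$.
\end{lemma}

\begin{proof}
Let $\psi\neq0$. We first check that $w_\psi(\nu')>0$ for every prime divisor
$\nu'\neq\nu$. This is clear if the center of $\nu'$ on $X$ is not contained in
$D$. Otherwise choose coordinates $x_1,\dots,x_n$ at a general point of the
center, such that $D=\{x_1=0\}$ and $x_2$ vanishes on the center. Then $\psi$
is a regular multiple of $x_2\dlog x_1\wedge\cdots\wedge\dlog x_n$, so
$w_\psi(\nu')\geq\nu'(x_2)>0$.

Put $\eta=q^*\psi-c\,p^*\psi$. At a prime divisor of $L$ that is not over
$\nu$, both terms have positive weight. At a prime divisor over $\nu$, both
have at most a simple pole, and the residues cancel by Lemma \ref{lem1.2}(1)
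and Definition \ref{def1.3}(3). Hence $\eta$ is holomorphic.

Let $Y$ be a model of $L$ on which $p$ and $q$ give morphisms to $X$, and on
which the preimages of $D$ have normal crossings. Then $p^*\psi$ and $q^*\psi$
have at most simple poles along a normal crossing divisor, so the following
integrals converge absolutely:
$$\int_Y\eta\wedge\overline\eta
=\int_Yq^*\psi\wedge\overline\eta-c\int_Yp^*\psi\wedge\overline\eta
=\int_X\psi\wedge\overline{q_*\eta}-c\int_X\psi\wedge\overline{p_*\eta}.$$
The right side is zero, because $p_*\eta$ and $q_*\eta$ are holomorphic and
$\psi\in\cL_D$. Thus $\eta=0$.
\end{proof}

\begin{lemma}\label{lem1.5}
Let $A$ be a very ample divisor on $X$. There is an integer $m_0$, depending
only on $X$ and $A$, with the following property. If $m\geq m_0$ and
$D\in|mA|$ is smooth and irreducible, then every correspondence $(p,q)$ that
fixes $\ord_D$ has $p=q$.
\end{lemma}

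\begin{proof}
Let $F=\{f\in K\mid p(f)=q(f)\}$. This is a subfield, and by Lemma
\ref{lem1.4} it contains all ratios of nonzero elements of $\cL_D$. Suppose
that $F\neq K$. Then there are nonzero sections $\ell,\ell'$ of $\cO_X(A)$ with
$\ell/\ell'\notin F$. Hence $\ell\cL_D\cap\ell'\cL_D=0$ in
$H^0(X,\Omega^n_X(D+A))$, and so
$$2\bigl(h^0(\Omega^n_X(mA))-h^0(\Omega^n_X)\bigr)\leq2\dim\cL_D\leq
h^0(\Omega^n_X((m+1)A)).$$
This is false for large $m$, since $h^0(\Omega^n_X(mA))$ is asymptotic to
$m^nA^n/n!$.
\end{proof}

\section{The secondary residue}\label{sec2}

\subsection{A pairing on curves}
Let $R$ be the function field of a smooth projective curve $E$, and let
$\cH(R)$ be its space of holomorphic $1$-forms. For $\varphi\in\cH(R)$ and
$x\in E$, let $\Phi_x$ be the formal primitive of $\varphi$ at $x$ that
vanishes at $x$. For $\xi\in\Omega^1_R$, put
$$\langle\xi,\varphi\rangle:=\sum_{x\in E}\Res_x(\Phi_x\,\xi).$$
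Only the poles of $\xi$ contribute to the sum.

\begin{lemma}\label{lem2.1}
Let $\varphi\in\cH(R)$.
\begin{enumerate}
\item $\langle df,\varphi\rangle=0$ for all $f\in R$.
\item If $\xi$ has at most simple poles, $b\in R$, and $b\varphi$ is
holomorphic, then $\langle b\xi,\varphi\rangle=0$.
\item For a finite extension $r:R\to R'$, we have
$\langle r^*\xi,\varphi'\rangle=\langle\xi,r_*\varphi'\rangle$ and
$\langle r_*\xi',\varphi\rangle=\langle\xi',r^*\varphi\rangle$.
\item Every linear functional on $\cH(R)$ has the form $\langle\xi,-\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Res_x(\Phi_x\,df)=-\Res_x(f\varphi)$, and these numbers sum to
zero.

(2) Since $\ord_x(b\Phi_x)=\ord_x(b\varphi)+1\geq1$, the form $\Phi_xb\xi$ is
regular at $x$.

(3) Local pullbacks and local traces commute with $d$ and preserve the
condition of vanishing at the point. Both formulas now follow from the
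projection formula and the compatibility of residues with traces.

(4) Let $\varphi\neq0$ and $x\in E$. By Riemann-Roch, there is a $\xi$ whose
only pole is at $x$ and has order exactly $\ord_x\varphi+2$. Then
$\langle\xi,\varphi\rangle\neq0$. So no nonzero $\varphi$ is killed by all the
functionals $\langle\xi,-\rangle$, and the assertion follows.
\end{proof}

\subsection{The invariant}
For the rest of this section, $n=2$.

\begin{lemma}\label{lem2.2}
Let $\theta\in\Omega^1_K$, and let $\nu_1,\dots,\nu_r$ be prime divisors with
$d\theta\in\Omega^2_{\nu_j}$ for all $j$. Then there is an $f\in K$ such that
$\theta-df\in\Omega^1_{\nu_j}$ for all $j$.
\end{lemma}

\begin{proof}
Since $d\cO_\nu\subseteq\Omega^1_\nu$, weak approximation reduces us to a
single prime divisor $\nu$. Let $\pi$ be a uniformizer and write
$\theta=\pi^{-m}(b_0\dlog\pi+b_1dz)$, with $m>0$ and $b_i\in\cO_\nu$. After
adding $d(\pi^{-m}b_0/m)$, we may assume that
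$$\theta\equiv\pi^{-m}b\,dz\pmod{\pi^{1-m}\Omega^1_\nu},\qquad b\in\cO_\nu .$$
As $db\wedge dz\in\pi\Omega^2_\nu$, we get
$d\theta\equiv-m\pi^{-m}b\dlog\pi\wedge dz$ modulo $\pi^{1-m}\Omega^2_\nu$. The
hypothesis forces $b\in\fm_\nu$. So $\theta\in\pi^{1-m}\Omega^1_\nu$, and we
finish by induction on $m$.
\end{proof}

Let $\nu$ be a prime divisor and $R=R_\nu$. For $s\in K^\times$ with
$\nu(s)\neq0$, there is a decomposition
$$\Omega^1_\nu/\fm_\nu\Omega^1_\nu=R\dlog s\oplus\Omega^1_R ,$$
in which $d\overline f\in\Omega^1_R$ corresponds to $df$ for $f\in\cO_\nu$. For
$\theta\in\Omega^1_\nu$, the first component is
$(\res_\nu\theta/\nu(s))\dlog s$. We denote the second component by
$\spe_s\theta$. If $s'$ is another choice and
$u=(s')^{\nu(s)}/s^{\nu(s')}$, then
\setcounter{equation}{0}
\begin{equation}\label{E2.1}
\spe_s\theta-\spe_{s'}\theta
=\frac{\res_\nu\theta}{\nu(s)\nu(s')}\,\dlog\overline u .
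\end{equation}

Now assume that $K$ is exact, with volume form $\omega$, and that
$w_\omega(\nu)=0$. By Lemma \ref{lem2.2}, $\omega$ has a primitive in
$\Omega^1_\nu$. Therefore $\res_\nu\omega=da$ for some nonconstant $a\in R$,
unique up to an additive constant. Put
\begin{align*}
V&:=\{\varphi\in\cH(R)\mid a\varphi\in\cH(R)\},\\
\Theta&:=\{\theta\in\Omega^1_K\mid d\theta\in\kk\omega\},\qquad
Z:=\{\theta\in\Omega^1_K\mid d\theta=0\}.
\end{align*}
Thus $\Theta/Z$ is one-dimensional. If $\theta\in\Theta\cap\Omega^1_\nu$, then
$d\res_\nu\theta\in\kk\,da$, and so $\res_\nu\theta\in\kk a+\kk$.

\begin{definition}\label{def2.3}
Define a linear map $\sigma:\Theta\to V^*$ by
$$\sigma(\theta)(\varphi):=\langle\spe_s(\theta-df),\varphi\rangle,$$
where $f\in K$ is chosen so that $\theta-df\in\Omega^1_\nu$. The
\emph{secondary residue} of $\omega$ at $\nu$ is the class of $\sigma(\theta)$
in $V^*/\sigma(Z)$, where $\theta$ is any primitive of $\omega$.
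\end{definition}

The map $\sigma$ is well defined. Two choices of $f$ differ by an element $f'$
with $df'\in\Omega^1_\nu$. This forces $f'\in\cO_\nu$, so
$\spe_sdf'=d\overline{f'}$, and Lemma \ref{lem2.1}(1) applies. Independence of
$s$ follows from \eqref{E2.1} and Lemma \ref{lem2.1}(2), because
$(\kk a+\kk)\varphi\subseteq\cH(R)$ for $\varphi\in V$. Note that $\sigma$ kills
exact forms, and that $V$ and $\sigma|_Z$ depend only on $\nu$ and $a$.

\begin{lemma}\label{lem2.4}
For any model $X$ of $K$, we have $\dim\sigma(Z)\leq h^1(X,\cO_X)$. In
particular, $\sigma(Z)=0$ if $K$ is rational.
\end{lemma}

\begin{proof}
Take any $h^1(X,\cO_X)+1$ closed forms. The number $h^1(X,\cO_X)$ is a
birational invariant. After blowing up, we may therefore assume that the forms
are regular outside a simple normal crossing divisor $B$, and that
$\nu=\ord_E$ for a component $E$ of $B$. By \cite[3.2.13, 3.2.14]{De}, the
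forms in $H^0(X,\Omega^1_X(\log B))$ are closed, and there is an exact sequence
$$0\to H^0(X,\Omega^1_X(\log B))\to H^1(X\setminus B,\mathbb C)\to
H^1(X,\cO_X)\to0 .$$
So some nontrivial combination of our forms equals $\zeta+df$, where
$\zeta\in H^0(X,\Omega^1_X(\log B))$ and $f\in K$. It suffices to show that
$\sigma(\zeta)=0$.

If $s_x$ is a local equation of $E$ at a point $x\in E$, then
$\spe_{s_x}\zeta$ has at most a simple pole at $x$. The residue $\res_\nu\zeta$
is a constant. Hence, by \eqref{E2.1}, the form $\spe_s\zeta$ has at most
simple poles on $E$. Now apply Lemma \ref{lem2.1}(2) with $b=1$.
\end{proof}

\section{Computations in transcendence degree two}\label{sec3}

We keep the notation of Section \ref{sec2}.

\begin{hypothesis}\label{hyp3.1}
$K$ is an exact Poisson field, and $\nu$ is a prime divisor of weight zero with
residue field $R$ and $\res_\nu\omega=da$. Moreover:
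\begin{enumerate}
\item[(a)] every other prime divisor of weight zero has a rational residue
field;
\item[(b)] the secondary residue of $\omega$ at $\nu$ is nonzero;
\item[(c)] there is no field strictly between $\kk(a)$ and $R$.
\end{enumerate}
\end{hypothesis}

Assume Hypothesis \ref{hyp3.1}. Let $p,q:K\to L$ be a correspondence with
multiplier $c$, and let $N=[L:p(K)]$. Let $\mu_j,e_j,f_j,p_j$, for
$1\leq j\leq r$, be as in Lemma \ref{lem1.2}. Write
$\mu_j\circ q=e'_j\nu_j$, where $\nu_j$ is a prime divisor of $K$, and let
$q_j:R_{\nu_j}\to R_{\mu_j}$ be the induced map. Since
$q^*\omega=c\,p^*\omega$, each $\nu_j$ has weight zero. Put
$$J:=\{j\mid\nu_j=\nu\}.$$
For $j\in J$, taking residues gives $e'_j\,q_j^*da=c\,e_j\,p_j^*da$. That is,
\begin{equation}\label{E3.1}
q_j(a)=\lambda_jp_j(a)+b_j,\qquad\lambda_j=c\,e_j/e'_j>0,\quad b_j\in\kk .
\end{equation}
Thus $p_j$ and $q_j$ map $\kk(a)$ onto the same subfield of $R_{\mu_j}$. It
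follows that \emph{$q_j$ also has degree $f_j$}. Define
$$M:=\frac1N\,p_*q^*\ \text{ on }\Omega^\bullet_K,\qquad
S:=\frac1N\sum_{j\in J}e_j\,q_{j*}p_j^*\ \text{ on }\cH(R).$$
The operator $M$ commutes with $d$, and $M\omega=c\,\omega$. So $M$ preserves
$\Theta$ and $Z$, and it acts on $\Theta/Z$ as multiplication by $c$. The
operator $S$ preserves $V$, since by \eqref{E3.1}
$$a\cdot q_{j*}p_j^*\varphi=q_{j*}p_j^*\bigl((\lambda_ja+b_j)\varphi\bigr).$$

\begin{lemma}\label{lem3.2}
For all $\theta\in\Theta$ and $\varphi\in V$, we have
$\sigma(M\theta)(\varphi)=\sigma(\theta)(S\varphi)$.
\end{lemma}

\begin{proof}
Both sides vanish when $\theta$ is exact. By Lemma \ref{lem2.2}, we may
therefore assume that $\theta$ lies in $\Omega^1_\nu$ and in every
$\Omega^1_{\nu_j}$. Then $q^*\theta\in\Omega^1_{\mu_j}$ for all $j$. Let
$\dlog s,dz$ be a basis of $\Omega^1_\nu$ as in Section \ref{sec1}. Write
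$q^*\theta$ in the basis $p^*\dlog s,\ p^*dz$ and take the traces of the two
coefficients. Lemma \ref{lem1.2}(2) shows that $M\theta\in\Omega^1_\nu$ and that
$$\spe_sM\theta=\frac1N\sum_{j=1}^re_j\,p_{j*}\xi_j,$$
where $\xi_j$ is $\spe_{p(s)}q^*\theta$ computed at $\mu_j$.

Let $s_j$ be a uniformizer of $\nu_j$. At $\mu_j$ we have
$\spe_{q(s_j)}q^*\theta=q_j^*\spe_{s_j}\theta$. By \eqref{E2.1}, the form
$\xi_j-q_j^*\spe_{s_j}\theta$ is a rational multiple of $r_j\dlog u_j$, where
$r_j=\res_{\mu_j}q^*\theta$ and $u_j\in R_{\mu_j}^\times$. Since
$dq^*\theta\in\kk\,p^*\omega$, we have $r_j\in\kk\,p_j(a)+\kk$. Hence
$r_j\,p_j^*\varphi$ is holomorphic. Lemma \ref{lem2.1}(2,3) now gives
$$\langle p_{j*}\xi_j,\varphi\rangle=\langle\xi_j,p_j^*\varphi\rangle
=\langle q_j^*\spe_{s_j}\theta,p_j^*\varphi\rangle
=\langle\spe_{s_j}\theta,q_{j*}p_j^*\varphi\rangle .$$
If $j\notin J$, then $q_{j*}p_j^*\varphi$ is a holomorphic form on a rational
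curve, by (a), and so it is zero. If $j\in J$, then the last expression is
$\sigma(\theta)(q_{j*}p_j^*\varphi)$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{pro3.3}
Under Hypothesis \ref{hyp3.1}, every correspondence of $K$ has multiplier $1$
and fixes $\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: an eigenvector.} By Lemma \ref{lem3.2}, the transpose of $S|_V$
preserves $\sigma(\Theta)$ and $\sigma(Z)$, and it acts on their quotient as
multiplication by $c$. This quotient is nonzero by (b). So there is a nonzero
$\varphi\in V$ with $S\varphi=c\varphi$.

\emph{Step 2: the multiplier.} On each curve we use the inner product
$(\varphi_1,\varphi_2)=i\int\varphi_1\wedge\overline{\varphi_2}$ on holomorphic
forms. Trace is adjoint to pullback. For $j\in J$ we have
$\|p_j^*\varphi\|^2=\|q_j^*\varphi\|^2=f_j\|\varphi\|^2$, because $p_j$ and
$q_j$ have the same degree. By the Cauchy-Schwarz inequality and Lemma
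\ref{lem1.2}(2),
\begin{equation}\label{E3.3}
c\|\varphi\|^2=\frac1N\sum_{j\in J}e_j\operatorname{Re}(p_j^*\varphi,q_j^*\varphi)
\leq\frac1N\sum_{j\in J}e_jf_j\|\varphi\|^2\leq\|\varphi\|^2 .
\end{equation}
Thus $c\leq1$. Exchanging $p$ and $q$ gives $1/c\leq1$. So $c=1$, and equality
holds throughout \eqref{E3.3}. This means that $J=\{1,\dots,r\}$ and that
$p_j^*\varphi=q_j^*\varphi$ for all $j$. By symmetry, every prime divisor that
lies over $\nu$ through $q$ also lies over $\nu$ through $p$.

\emph{Step 3: the residue fields.} Add a constant to $a$ so that
$(a\varphi,\varphi)=0$. By \eqref{E3.1},
$$q_j^*(a\varphi)=\lambda_j\,p_j^*(a\varphi)+b_j\,p_j^*\varphi .$$
Taking the inner product with $q_j^*\varphi=p_j^*\varphi$ gives $b_j=0$.
Comparing norms then gives $\lambda_j=1$. Hence $e'_j=e_j$, and $p_j$ and $q_j$
agree on $a$ and on $\varphi/da$. The function $\varphi/da$ is not in
$\kk(a)$, since otherwise the trace of $\varphi$ would be a nonzero holomorphic
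form on $\mathbb P^1$. By (c) we get $R=\kk(a,\varphi/da)$. Therefore
$p_j=q_j$.
\end{proof}

We can now treat the fields $K_h$ of Theorem \ref{thm0.3}.

\begin{theorem}\label{thm3.4}
The Poisson field $K_h$ is exact and strongly rigid. It has a unique prime
divisor of weight zero whose residue field is not rational, and this residue
field is the function field of the curve $y^2=h(x)$.
\end{theorem}

\begin{proof}
The volume form is
$$\omega=\Bigl(1+\frac{2y}{P}\Bigr)dx\wedge dy=d\theta,\qquad
\theta=x\dlog P-y\,dx .$$

\emph{Step 1: Hypothesis \ref{hyp3.1}.} Let $\nu=\ord_P$. It has weight zero,
its residue field $R$ is that of the genus $g$ curve $y^2=h(x)$, and we may take
$a=-x$. Condition (c) holds because $[R:\kk(x)]=2$. The only other possible pole
of $\omega$ on $\mathbb P^2$ is the line at infinity. So (a) holds by Lemma
\ref{lem1.1}, and this also proves the second assertion.

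For (b), note that $\varphi=dx/y$ is in $V$, since $g\geq2$. Also
$\spe_P\theta=-y\,dx$, whose only pole is the point at infinity. At that point
there is a local parameter $\tau$ with
$$x=\tau^{-2},\qquad
y=\tau^{-2g-1}\bigl(1+\tfrac\beta2\tau^4+O(\tau^6)\bigr).$$
Therefore
\begin{align*}
y\,dx&=-2\tau^{-2g-4}\bigl(1+\tfrac\beta2\tau^4+O(\tau^6)\bigr)d\tau,\\
\Phi_\infty&=-2\tau^{2g-1}\Bigl(\frac1{2g-1}-\frac{\beta\tau^4}{2(2g+3)}
+O(\tau^6)\Bigr),
\end{align*}
and so
$$\langle y\,dx,\varphi\rangle=2\beta\Bigl(\frac1{2g-1}-\frac1{2g+3}\Bigr)
=\frac{8\beta}{(2g-1)(2g+3)}\neq0 .$$
Since $\sigma(Z)=0$ by Lemma \ref{lem2.4}, condition (b) holds.

\emph{Step 2: two invariant forms.} Let $(p,q)$ be a correspondence. By
Proposition \ref{pro3.3}, it has multiplier $1$ and fixes $\nu$. The Newton
polygon of $P$ is the triangle with vertices $(0,0)$, $(2g+1,0)$ and $(0,2)$.
Let $X$ be a smooth projective toric surface whose fan refines the normal fan of
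this triangle. The edge polynomials of $P$ are $h(x)$, $y^2-h(0)$ and
$y^2-x^{2g+1}$, and they are squarefree. Hence the closure $D$ of the curve
$P=0$ in $X$ is smooth.

The points $(1,1)$ and $(2,1)$ are interior to the triangle. So the forms
$$\psi=\frac{dx\wedge dy}{P}=\frac{xy}{P}\dlog x\wedge\dlog y
\qquad\text{and}\qquad x\psi$$
have no poles along the toric boundary. As $H^0(X,\Omega^2_X)=0$, both belong to
$\cL_D$. By Lemma \ref{lem1.4}, each has the same pullback under $p$ and $q$.

\emph{Step 3: conclusion.} Let $F=\{f\in K_h\mid p(f)=q(f)\}$. By Step 2, this
field contains $x$ and $u:=\omega/\psi=P+2y$. It therefore also contains
$$(dx\wedge du)/\psi=2vP,\qquad\text{where }v:=y+1 .$$
From $u=v^2-1-h(x)$ we get $v^2\in F$. From $P=u+2-2v$ we get
$(u+2)v=vP+2v^2\in F$. Hence $v\in F$, so $F=K_h$ and $p=q$.
\end{proof}

\section{Rigid brackets on arbitrary function fields}\label{sec4}

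We first show that unwanted simple poles can be removed by adding an exact form.

\begin{lemma}\label{lem4.1}
Let $X$ be a model of $K$, let $D\subset X$ be an irreducible divisor, and let
$\nu=\ord_D$. For every $\omega_1\in\Omega^n_K$ there is a form
$\theta'\in\fm_\nu\Omega^{n-1}_\nu$ such that $\omega_1+d\theta'$ has no simple
pole along any divisor of $X$ other than $D$.
\end{lemma}

\begin{proof}
Choose a reduced ample divisor $B$ that does not contain $D$ and contains all
other poles of $\omega_1$. Take $m\geq1$ larger than the orders of the poles of
$\omega_1$, and so large that $\Omega^{n-1}_X(mB-D)$ is globally generated. Let
$\theta'$ be a general section of this sheaf.

Near a general point of a component $B_i=\{s=0\}$ of $B$, we have
$\theta'=s^{-m}\eta$, where $\eta$ is regular and restricts to a nonzero
$(n-1)$-form on $B_i$. Then
$$d\theta'=-ms^{-m-1}ds\wedge\eta+s^{-m}d\eta$$
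has a pole of order exactly $m+1\geq2$ along $B_i$, and so does
$\omega_1+d\theta'$. There are no poles outside $B\cup D$.
\end{proof}

Since $\theta'\in\fm_\nu\Omega^{n-1}_\nu$, we have $\res_\nu d\theta'=0$. When
$n=2$ we also have $\spe_s\theta'=0$.

\begin{theorem}\label{thm4.2}
Let $K$ be finitely generated of transcendence degree $n\geq2$. Let
$\omega_0\in\Omega^n_K$ be arbitrary if $n\geq3$, and let $\omega_0=0$ if $n=2$.
Then there is a $\theta\in\Omega^{n-1}_K$ such that $\omega=\omega_0+d\theta$ is
the volume form of a strongly rigid bracket on $K$.
\end{theorem}

\begin{proof}
Fix a model $X$ and a very ample divisor $A$. Take $m\gg0$ and a smooth
irreducible $D\in|mA|$ that is not a pole of $\omega_0$. Let $\nu=\ord_D$, let
$R=R_\nu$, and let $s$ be a uniformizer. By Lemma \ref{lem1.5}, it suffices to
choose $\theta$ so that every correspondence fixes $\nu$. We use induction on
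$n$.

\emph{The case $n=2$.} Let $a:D\to\mathbb P^1$ be given by a general pencil in
$|A|$. This is a Lefschetz pencil on the curve $D$, so every singular fiber has
a single ramification point, of index two. The monodromy group is transitive
and generated by transpositions. Hence it is the full symmetric group, and
Hypothesis \ref{hyp3.1}(c) holds.

The space $V$ attached to $a$ is $H^0(D,\Omega^1_D(-A))$. Its dimension is at
least $g(D)-1-mA^2$, and $g(D)$ grows quadratically in $m$. So
$\dim V>h^1(X,\cO_X)$ for $m\gg0$. By Lemmas \ref{lem2.1}(4) and \ref{lem2.4},
there is a $\xi\in\Omega^1_R$ such that $\langle\xi,-\rangle|_V\notin\sigma(Z)$.
Lift $a$ and $\xi$ to a function $\tilde a$ and a $1$-form $\tilde\xi$ that are
regular along $D$. Put
$$\theta=-\tilde a\dlog s+\tilde\xi+\theta',$$
where $\theta'$ is given by Lemma \ref{lem4.1} for
$\omega_1=d(-\tilde a\dlog s+\tilde\xi)$. Then $\res_\nu d\theta=da$ and
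$\spe_s\theta=\xi$, so Hypothesis \ref{hyp3.1}(b) holds. The only simple pole of
$d\theta$ on $X$ is $D$, so (a) holds by Lemma \ref{lem1.1}. Proposition
\ref{pro3.3} finishes this case.

\emph{The case $n\geq3$.} By induction, $R$ has a strongly rigid volume form
$\rho=d\alpha$ with $\alpha\in\Omega^{n-2}_R$. By adjunction, $R$ has a nonzero
holomorphic form of top degree, since $m\gg0$. Lift $\alpha$ to a form
$\tilde\alpha$ that is regular along $D$, and put
$$\theta=-\dlog s\wedge\tilde\alpha+\theta',$$
where $\theta'$ is given by Lemma \ref{lem4.1} for
$\omega_1=\omega_0+\dlog s\wedge d\tilde\alpha$. Then $\res_\nu\omega=\rho$, and
$D$ is the only simple pole of $\omega$ on $X$.

Let $p,q:K\to L$ be a correspondence with multiplier $c$. Let $\mu$ be a prime
divisor of $L$ with $\mu\circ p=e\nu$, and write $\mu\circ q=e'\nu'$. Then
$\nu'$ has weight zero. If $p_\mu:R\to R_\mu$ and $q_\mu:R_{\nu'}\to R_\mu$ are
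the induced maps, then
\begin{equation}\label{E4.2}
e'\,q_\mu^*\res_{\nu'}\omega=c\,e\,p_\mu^*\rho .
\end{equation}

Let $\gamma\in\Gal(\overline{R_\mu}/q_\mu(R_{\nu'}))$. By \eqref{E4.2}, $\gamma$
fixes $p_\mu^*\rho$. Thus $p_\mu$ and $\gamma\circ p_\mu$ form a correspondence
of $(R,\rho)$, and so they are equal. It follows that
$p_\mu(R)\subseteq q_\mu(R_{\nu'})$. Therefore $R_{\nu'}$ is a finite extension
of a copy of $R$, and it has a nonzero holomorphic form of top degree. By Lemma
\ref{lem1.1}, $\nu'$ is given by a divisor on $X$. This divisor is a simple pole
of $\omega$, so $\nu'=\nu$.

Now \eqref{E4.2} says that $(p_\mu,q_\mu)$ is a correspondence of $(R,\rho)$ with
multiplier $ce/e'$. Hence $p_\mu=q_\mu$, and then $e'=ce$. The same argument
applies with $p$ and $q$ exchanged. So $(p,q)$ fixes $\nu$.
\end{proof}

\section{Applications}\label{sec5}

\subsection{Embeddings, automorphisms and the Dixmier property}
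A Nambu-Poisson field has the \emph{Dixmier property} if all of its
Nambu-Poisson endomorphisms are bijective.

\begin{theorem}\label{thm5.1}
Let $K$ be a rigid Nambu-Poisson field.
\begin{enumerate}
\item Every subfield $W\subseteq\overline K$ that is closed under the bracket,
and on which the bracket is nonzero, contains $K$.
\item If $L$ and $L'$ are finite extensions of $K$, then the Nambu-Poisson
morphisms $L\to L'$ are exactly the $K$-linear embeddings. So $L$ has the Dixmier
property, and $\Aut_{Poi}(L)=\Aut(L/K)$ is finite.
\item $\overline K$ does not contain $N_{Weyl}$.
\item If $K'$ is also rigid and $\overline K\cong\overline{K'}$ as Nambu-Poisson
algebras, then $K\cong K'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $y_1,\dots,y_n\in W$ with nonzero bracket. They are algebraically
independent, so $\overline K$ is an algebraic closure of $W$. The group
$\Gal(\overline K/W)$ fixes
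$\omega=dy_1\wedge\cdots\wedge dy_n/\{y_1,\dots,y_n\}$, and so it preserves the
bracket. By rigidity it fixes $K$ pointwise. Thus $K\subseteq W$.

(2) A $K$-linear embedding preserves $\omega$. Conversely, a Nambu-Poisson
morphism $L\to L'$ extends to an automorphism of $\overline K$ that preserves
$\omega$. This automorphism fixes $K$ pointwise.

(3) By (1), a copy of $N_{Weyl}$ would be a finite extension of $K$. By (2), it
would have finitely many automorphisms. But $N_{Weyl}$ has all the translations
$y_1\mapsto y_1+b$, for $b\in\kk$.

(4) Identify the two algebraic closures. By (1), each field contains the other.
\end{proof}

\subsection{The conjecture of Goodearl and Zhang}
The $q$-skew Poisson field is $\kk(x,y)$ with $\{x,y\}=qxy$, where $q\neq0$. A
Sklyanin Poisson field is the fraction field of $\kk[x,y,z]/(\Omega-1)$ with the
Jacobian bracket of a smooth cubic $\Omega=x^3+y^3+z^3+\lambda xyz$.

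\begin{corollary}\label{cor5.2}
The field $K_h$ has no proper Poisson subfield with nonzero bracket, and it
contains no Weyl, $q$-skew or Sklyanin Poisson field. So
\cite[Conjecture 0.11]{GZ} is false. Moreover, for every $g\geq2$ the fields
$K_h$ depend on at least $2g-1$ moduli, even up to isomorphism of their algebraic
closures.
\end{corollary}

\begin{proof}
By Theorems \ref{thm3.4} and \ref{thm5.1}, $K_h$ has no proper Poisson subfield
with nonzero bracket and no nontrivial Poisson automorphism. Each field in the
list has a nontrivial Poisson automorphism: a translation, a scaling of $x$, and
the cyclic permutation of $x,y,z$, respectively.

By Theorems \ref{thm5.1}(4) and \ref{thm3.4}, the Poisson algebra
$\overline{K_h}$ determines the curve $y^2=h(x)$ up to isomorphism. Every
hyperelliptic curve of genus $g$ has such an equation with $h$ monic of degree
$2g+1$ and with no $x^{2g}$ term. The conditions $\beta\neq0$ and $h(0)\neq0$ are
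open, so a general hyperelliptic curve occurs. These curves have $2g-1$ moduli.
\end{proof}

Consequently, a list of Poisson fields with nonzero brackets for which the
conjecture became true would have to include every $K_h$.

\subsection{Darboux's theorem in the \'etale topology}

\begin{corollary}\label{cor5.3}
Let $P=y^2-x^5-x^3-1$, and let $U\subset\mathbb A^2$ be the open set where
$P(P+2y)\neq0$. The form $\omega=d(x\dlog P-y\,dx)$ is an exact symplectic form on
$U$. There is no nonempty \'etale $U$-scheme on which $\omega=df_1\wedge df_2$ for
regular functions $f_1,f_2$.
\end{corollary}

\begin{proof}
The polynomial $h=x^5+x^3+1$ is squarefree. Indeed, $h'=x^2(5x^2+3)$ and
$h(0)\neq0$, so a multiple root would satisfy $x^2=-3/5$ and $x^3=-5/2$, which is
impossible. Thus $h$ satisfies the conditions of Theorem \ref{thm0.3}. Functions
$f_1,f_2$ as in the statement would generate a copy of $N_{Weyl}$ in
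$\overline{K_h}$, contrary to Theorem \ref{thm5.1}(3).
\end{proof}

\section{Partial differential equations in algebraic functions}\label{sec6}

Call a volume form $\omega$ on $K$ \emph{Jacobian} if
$\omega=dy_1\wedge\cdots\wedge dy_n$ for some $y_i\in\overline K$. A nonzero
scalar multiple of a Jacobian form is Jacobian. By Theorem \ref{thm5.1}(3), the
volume form of a rigid field is not Jacobian. The next lemma lets us spread such
examples to higher dimensions and to families.

\begin{lemma}\label{lem6.1}
Let $n\geq2$. If $\omega$ is Jacobian and $\nu$ is a prime divisor of weight zero,
then $\res_\nu\omega$ is Jacobian.
\end{lemma}

\begin{proof}
Extend $\nu$ to a valuation $\overline K^\times\to\mathbb Q$. For a subfield
$F\subseteq\overline K$, let $\gr F$ be the associated graded domain, and write
$\init(f)$ for the leading term of $f\neq0$. Elements with algebraically
independent leading terms are algebraically independent. More generally,
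Abhyankar's inequality \cite[VI, \S10.3]{Bo} says that
$$\trdeg(\gr F'/\gr F)\leq\trdeg(F'/F)\qquad\text{for }F\subseteq F' .$$
Since $\nu$ is a prime divisor, $\trdeg_\kk\gr\overline K=n$.

\emph{Step 1: we may assume that the leading terms are independent.} Write
$\omega=dy_1\wedge\cdots\wedge dy_n$, and let $F$ be the algebraic closure of
$\kk(y_1,\dots,y_{n-1})$. By the inequality, $\trdeg_\kk\gr F=n-1$. Choose
$z_1,\dots,z_{n-1}\in F$ with algebraically independent leading terms. Then
$$dy_1\wedge\cdots\wedge dy_{n-1}=b\,dz_1\wedge\cdots\wedge dz_{n-1}$$
with $b\in F^\times$. Put $y=by_n$, so that
$\omega=dz_1\wedge\cdots\wedge dz_{n-1}\wedge dy$.

The field $\overline K$ is algebraic over $F(y)$, so $\gr F(y)$ is transcendental
over $\gr F$. Every nonzero element of $F(y)$ is an element of $F$ times a product
of factors $(y-f)^{\pm1}$ with $f\in F$. Hence $\init(y-f)$ is transcendental over
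$\gr F$ for some $f\in F$. Put $z_n=y-f$. Then
$\omega=dz_1\wedge\cdots\wedge dz_n$, and the $\init(z_i)$ are algebraically
independent.

\emph{Step 2: the residue.} Let $L=K(z_1,\dots,z_n)$, and let $\mu$ be the prime
divisor of $L$ defined by $\nu$. The numbers $\mu(z_i)$ are not all zero, because
$R_\mu$ has transcendence degree $n-1$. So the group of Laurent monomials in the
$z_i$ has a basis $x_1,\dots,x_n$ with $\mu(x_i)=0$ for $i<n$ and $\mu(x_n)\neq0$.
The residues $\overline x_1,\dots,\overline x_{n-1}$ are algebraically independent.
We have
$$\omega=\pm z_1\cdots z_n\,\dlog x_n\wedge\dlog x_1\wedge\cdots\wedge\dlog x_{n-1},$$
and the wedge product on the right generates $\Omega^n_\mu$. Since $\mu$ has weight
zero, $\mu(z_1\cdots z_n)=0$. The vector $(1,\dots,1)$ is primitive, so we may
choose the basis with $x_1=z_1\cdots z_n$. Then
\begin{align*}
\res_\mu\omega&=\pm\mu(x_n)\,d\overline x_1\wedge\dlog\overline x_2\wedge\cdots
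\wedge\dlog\overline x_{n-1}\\
&=\pm\mu(x_n)\,d\Bigl(\frac{\overline x_1}{\overline x_2\cdots\overline x_{n-1}}\Bigr)
\wedge d\overline x_2\wedge\cdots\wedge d\overline x_{n-1}.
\end{align*}
This form is Jacobian. By Lemma \ref{lem1.2}(1), it is a nonzero multiple of the
pullback of $\res_\nu\omega$.
\end{proof}

\begin{theorem}\label{thm6.2}
Let $k$ be any field of characteristic zero, let $n\geq2$, and let
$P=t_2^2-t_1^5-t_1^3-1$. The right-hand side of
\begin{equation}\label{E6.2}
\frac{\partial(y_1,\dots,y_n)}{\partial(t_1,\dots,t_n)}
=\frac{P+2t_2}{P\,t_3\cdots t_n}
\end{equation}
is the divergence of a vector field with coefficients in
$\mathbb Q(t_1,\dots,t_n)$. Equation \eqref{E6.2} has no solution in the algebraic
closure of $k(t_1,\dots,t_n)$.
\end{theorem}

\begin{proof}
Let $\theta=t_1\dlog P-t_2\,dt_1$. The right side of \eqref{E6.2}, multiplied by
$dt_1\wedge\cdots\wedge dt_n$, is
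$$\omega=d(\theta\wedge\dlog t_3\wedge\cdots\wedge\dlog t_n).$$
This proves the first assertion.

A solution over $k$ involves only finitely many constants. These generate a field
that embeds in $\mathbb C$, so we may assume that $k=\mathbb C$. Suppose that
$\omega$ is Jacobian. Apply Lemma \ref{lem6.1} successively along
$t_n=0,\dots,t_3=0$. We find that the form $d\theta$ on $\kk(t_1,t_2)$ is Jacobian.
This contradicts Corollary \ref{cor5.3}.
\end{proof}

A semialgebraic map is given by analytic algebraic functions on a dense open subset
of its domain. So \eqref{E6.2} has no semialgebraic $C^1$ solution on any nonempty
open subset of $\mathbb R^n$. In particular, the solutions of the prescribed
Jacobian equation provided by Dacorogna and Moser \cite{DM} cannot in general be
chosen semialgebraic, even locally and even when the density is the divergence of a
rational vector field.

We end by showing that exact forms are almost never Jacobian.

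\begin{theorem}\label{thm6.3}
Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $A$ be an
ample divisor. For $m\gg0$, there is a countable union of hypersurfaces in
$$T:=H^0(X,\Omega^{n-1}_X(mA))\oplus H^0(X,\cO_X(mA))$$
such that $\omega_v:=d(\alpha/s)$ is a volume form that is not Jacobian for every
$v=(\alpha,s)$ outside this union.
\end{theorem}

\begin{proof}
Let $K=\kk(X)$. By Theorem \ref{thm4.2}, there is a $\theta_0$ such that $d\theta_0$
is nonzero and not Jacobian. For $m\gg0$ we can write $\theta_0=\alpha_0/s_0$ with
$v_0=(\alpha_0,s_0)\in T$.

Choose a countable algebraically closed subfield $k_0\subset\kk$ over which $X$,
$A$, a basis of $T$ and $v_0$ are defined. Remove from $T$ all hypersurfaces defined
over $k_0$. The coordinates of a remaining point $v$ are algebraically independent
over $k_0$. In particular $\omega_v\neq0$, since $\omega_{v_0}\neq0$.

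Suppose that $\omega_v$ is Jacobian. The functions $y_i$ are then algebraic over
$k_1(X)$ for some countable algebraically closed field $k_1\supseteq k_0(v)$. Let
$\tau$ be a new variable, and put $v_\tau=v_0+\tau(v-v_0)$. The coordinates of
$v_\tau$ are algebraically independent over $k_0$, as one sees by setting $\tau=1$.
So $v\mapsto v_\tau$ defines an embedding $k_0(v)\to\kk(\tau)$ over $k_0$. It extends
to an embedding $k_1\to\overline{\kk(\tau)}$, because $k_1$ is countable.

Transporting the $y_i$ along this embedding, we obtain
$y'_1,\dots,y'_n\in\overline{K(\tau)}$ such that
$\omega_{v_\tau}\equiv dy'_1\wedge\cdots\wedge dy'_n$ modulo $d\tau$. Hence the volume
form
$$\dlog\tau\wedge\omega_{v_\tau}
=d\tau\wedge d(y'_1/\tau)\wedge dy'_2\wedge\cdots\wedge dy'_n$$
on the field $K(\tau)$, of transcendence degree $n+1$ over $\kk$, is Jacobian. The
prime divisor $\tau=0$ has weight zero, and the residue there is
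$\omega_{v_0}=d\theta_0$. By Lemma \ref{lem6.1}, $d\theta_0$ is Jacobian. This is a
contradiction.
\end{proof}

\end{document}
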